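\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,boxedminipage}
\usepackage[T1]{fontenc}

\title{Induced Disjoint Paths and Connected Subgraphs: A Dichotomy for Every Finite Set of Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Induced Disjoint Paths for ${\cal H}$-Free Graphs}
\institute{}

\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cmso}{{\sf CMSO}$_2$}
\newcommand{\problemdef}[3]{
 \begin{center}
  \begin{boxedminipage}{\textwidth}
   \textsc{#1}\\[1pt]
   \begin{tabular}{r p{0.8\textwidth}}
    \textit{~~Instance:} & {#2}\\
    \textit{Task:} & {#3}
   \end{tabular}
  \end{boxedminipage}
 \end{center}}

\begin{document}
\maketitle

\begin{abstract}
In {\sc Induced Disjoint Paths}, given pairs of vertices must be joined by disjoint paths with no edges between them. We classify this problem on ${\cal H}$-free graphs for \emph{every} finite set ${\cal H}$ of graphs. Let ${\cal S}$ be the class of graphs whose components are paths or subdivided claws. If ${\cal H}$ contains a graph from ${\cal S}$ and the line graph of a graph from ${\cal S}$, then the problem is solvable in $n^{O(\log^2 n)}$ time. Otherwise it is \NP-complete. Such a classification was known for $|{\cal H}|=1$.
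Under the same condition we can find, in the same time, a maximum-weight induced subgraph of bounded treewidth with any fixed \cmso\ property, and the condition is again best possible. Hence the quasipolynomial form of an algorithmic conjecture of Gartland and Lokshtanov, which fails in general, holds for all classes defined by finitely many forbidden induced subgraphs. Finally, we solve {\sc Induced Disjoint Connected Subgraphs} in polynomial time on $(sP_1+P_6)$-free graphs. This completes its classification for $H$-free graphs.
\end{abstract}

\section{Introduction}\label{s-intro}

For a fixed number of terminal pairs, {\sc Disjoint Paths} has a polynomial-time algorithm~\cite{RS95}. If we also forbid edges between the paths, then two pairs already make the problem \NP-complete~\cite{Bi91,Fe89}. This leads to the question of which hereditary graph classes make the induced problem tractable. Martin, Paulusma, Smith and van Leeuwen~\cite{MPSV} answered it, up to quasipolynomial time, for classes defined by one forbidden induced subgraph~$H$. The tractable cases are those in which $H$ is a linear forest. There, all induced paths are short, and the problem reduces to {\sc Independent Set}.

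\medskip
\noindent
{\bf Our Focus.} We allow any finite set of forbidden induced subgraphs. Induced paths can then be arbitrarily long even in the tractable classes, so the reduction of~\cite{MPSV} is no longer available. We show that there are nevertheless only two sources of hardness: long subdivisions of subcubic graphs, and their line graphs. Our algorithm applies to a large family of problems at once, and we determine the exact boundary for this family too.

\medskip
\noindent
{\bf Terminology.} We write $H\ssi G$ if $H$ is isomorphic to an induced subgraph of~$G$. For a set ${\cal H}$ of graphs, $G$ is {\it ${\cal H}$-free} if no $H\in{\cal H}$ satisfies $H\ssi G$. A class is {\it hereditary} if it is closed under vertex deletion, and {\it finitely defined} if it is the class of ${\cal H}$-free graphs for a finite set~${\cal H}$. We use $+$ for disjoint union, $sG$ for the union of $s$ disjoint copies of $G$, and $P_r$ for the $r$-vertex path. A vertex set is {\it connected} if it induces a connected subgraph. Two vertex sets are {\it anticomplete} if they are disjoint and no edge joins them.

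\problemdef{Induced Disjoint Connected Subgraphs}{a graph $G$ and disjoint non-empty sets $Z_1,\ldots,Z_k\subseteq V(G)$.}{decide if there are pairwise anticomplete connected sets $D^1,\ldots,D^k$ with $Z_i\subseteq D^i$ for all $i$.}

\noindent
The vertices of the sets $Z_i$ are the {\it terminals}, and $(D^1,\ldots,D^k)$ is a {\it solution}. The number $k$ is part of the input throughout. If $|Z_i|\leq\ell$ for all $i$ and a fixed~$\ell$, we obtain {\sc Induced Disjoint Connected $\ell$-Subgraphs}. If $|Z_i|=2$ for all~$i$, we obtain {\sc Induced Disjoint Paths}.

Our second problem is defined for a fixed integer $r\geq 0$ and a fixed sentence $\psi$ of \cmso, that is, of monadic second-order logic with quantification over vertex sets and edge sets and with modular counting.

\problemdef{$(r,\psi)$-Induced Subgraph}{a graph $G$ with integer vertex weights.}{find a set $S$ of maximum weight such that $G[S]$ has treewidth at most $r$ and satisfies $\psi$, or report that there is none.}

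\noindent
Special cases include {\sc Independent Set}, {\sc Feedback Vertex Set} (take the complement of $S$), {\sc Induced Matching}, {\sc Longest Induced Path} and {\sc Longest Induced Cycle}.

A {\it spider forest} is a forest in which each component has at most one vertex of degree at least~$3$. We let ${\cal S}$ be the class of spider forests of maximum degree at most~$3$, and ${\cal T}$ the class of line graphs of graphs in ${\cal S}$. The graphs in ${\cal S}\cap{\cal T}$ are the {\it linear forests}, that is, the disjoint unions of paths. A graph $G$ is {\it $q$-separable} if it has a set $Y$ of at most $q$ vertices such that deleting $Y$ and all its neighbours leaves only components with at most $|V(G)|/2$ vertices.

\subsection{Known Results}\label{s-known}

{\sc Induced Disjoint Paths} is polynomial-time solvable for chordal~\cite{BGHHKP14}, circular-arc~\cite{GPV16} and AT-free graphs~\cite{GPV22}. For $H$-free graphs, it is shown in~\cite{MPSV} that {\sc Induced Disjoint Connected $\ell$-Subgraphs} ($\ell\geq2$) is quasipolynomial-time solvable if $H$ is a linear forest, with a polynomial bound if $H\ssi sP_3+P_6$, and \NP-complete for all other~$H$. The same paper classifies {\sc Induced Disjoint Connected Subgraphs} except when $H=sP_1+P_6$, and poses this case as an open problem.

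{\sc Independent Set} is quasipolynomial-time solvable on $P_t$-free graphs~\cite{GL20,PPR21} and, more generally, on $H$-free graphs for $H\in{\cal S}$~\cite{GLMPPR24}. For {\sc $(r,\psi)$-Induced Subgraph}, quasipolynomial-time algorithms are known for graphs with no long induced cycles~\cite{GLPPR21} and for graphs of polylogarithmic tree-independence number~\cite{LPR26}. By a theorem of Chudnovsky et al.~\cite{CCLMS25}, the latter include the graphs that exclude, as induced subgraphs, a subdivided claw, a complete bipartite graph and the line graphs of all subdivisions of a wall.

Gartland and Lokshtanov (see~\cite{Ga23}) made two conjectures about classes that exclude a planar graph as an induced minor. The {\it algorithmic} one says that {\sc $(r,\psi)$-Induced Subgraph} is polynomial-time solvable on such a class. The {\it structural} one says that its graphs are $q$-separable for a constant~$q$. Bonnet and Chang~\cite{BC26} refuted the algorithmic conjecture, also in its quasipolynomial form, by proving {\sc Independent Set} \NP-hard on such a class. Czy\.zewska et al.~\cite{CMPR26} then showed that {\sc Independent Set} can be \NP-hard even on a hereditary class of $q$-separable graphs.

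\subsection{Our Results}\label{s-our}

Our first two results cover all finitely defined classes. Here and below, $n$ is the number of vertices of the input graph, and we omit factors polynomial in the encoding length of the weights.

\begin{theorem}\label{t-paths}
Let $\ell\geq 2$ and let ${\cal H}$ be a finite set of graphs. On ${\cal H}$-free graphs, {\sc Induced Disjoint Paths} and {\sc Induced Disjoint Connected $\ell$-Subgraphs} are solvable in $n^{O(\log^2 n)}$ time if ${\cal H}\cap{\cal S}\neq\emptyset$ and ${\cal H}\cap{\cal T}\neq\emptyset$, and \NP-complete otherwise.
\end{theorem}

\begin{theorem}\label{t-meta}
Let ${\cal H}$ be a finite set of graphs. If ${\cal H}\cap{\cal S}\neq\emptyset$ and ${\cal H}\cap{\cal T}\neq\emptyset$, then for all $r$ and $\psi$, {\sc $(r,\psi)$-Induced Subgraph} is solvable in $n^{O(\log^2 n)}$ time on ${\cal H}$-free graphs. Otherwise, its special case {\sc Longest Induced Cycle} is \NP-complete on ${\cal H}$-free graphs.
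\end{theorem}

\noindent
{\bf Comparison.} For $|{\cal H}|=1$, Theorem~\ref{t-paths} gives the boundary found in~\cite{MPSV}. Lozin and Razgon~\cite{LR22} proved that ${\cal H}$-free graphs have bounded treewidth exactly when ${\cal H}$ contains a graph from ${\cal S}$, a graph from ${\cal T}$, a complete graph and a complete bipartite graph. Theorems~\ref{t-paths} and~\ref{t-meta} show that the first two conditions alone decide tractability. If one of them fails, the class contains all sufficiently long subdivisions of all walls, or their line graphs, and so it contains every planar graph as an induced minor. Hence, by Theorem~\ref{t-meta}, the algorithmic conjecture holds in quasipolynomial time for every finitely defined class.

\medskip
\noindent
{\bf Infinitely Many Forbidden Graphs.} Both algorithms are consequences of a more general result.

\begin{theorem}\label{t-general}
Let $H$ be a spider forest and let ${\cal G}$ be a hereditary class of $H$-free, $q$-separable graphs, where $q\geq1$. For all fixed $\ell$, $r$ and $\psi$, {\sc Induced Disjoint Connected $\ell$-Subgraphs} and {\sc $(r,\psi)$-Induced Subgraph} are solvable on ${\cal G}$ in $n^{O(q^2\log^2 n)}$ time.
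\end{theorem}

\begin{corollary}\label{c-claws}
Let $H\in{\cal S}$ and $t\geq 1$. Both problems are solvable in $n^{O(\log^2 n)}$ time on $H$-free graphs that contain no line graph of a subdivision of the $t\times t$ wall as an induced subgraph.
\end{corollary}

\noindent
{\bf Comparison.} By~\cite{CMPR26}, the $H$-freeness assumption cannot be dropped from Theorem~\ref{t-general}, unless \NP\ has quasipolynomial-time algorithms. With it, the structural conjecture implies the quasipolynomial algorithmic one. Corollary~\ref{c-claws} removes the excluded complete bipartite graph from the algorithmic consequence of~\cite{CCLMS25}.

\medskip
\noindent
{\bf Large Terminal Sets.} Our last result settles the cases left open in~\cite{MPSV}.

\begin{theorem}\label{t-idcs}
Let $H$ be a graph. If $H\ssi sP_1+P_6$ or $H\ssi sP_1+P_3+P_4$ for some $s\geq0$, then {\sc Induced Disjoint Connected Subgraphs} has a polynomial-time algorithm on $H$-free graphs. For every other $H$ it is \NP-complete on $H$-free graphs.
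\end{theorem}

\noindent
{\bf Paper Outline.} Section~\ref{s-pre} collects the results that we use. Section~\ref{s-alg} contains the algorithms. The one for Theorem~\ref{t-general} does not try to delete the separator $N[Y]$, which may be very large. It first branches until no ball of a fixed radius contains more than half of the vertices. It then branches until no long induced path leads away from~$Y$. After this, a component that meets $N[Y]$ lies in a ball and is therefore small too. Section~\ref{s-np} contains the hardness results, and Section~\ref{s-proofs} derives the theorems. Open problems are in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

For $Y\subseteq V(G)$, the set $N[Y]$ consists of $Y$ and all neighbours of vertices in~$Y$. We say that $Y$ {\it dominates} $U$ if $U\subseteq N[Y]$. The {\it ball} of radius $t$ around $z$ is the set of vertices at distance at most $t$ from $z$. The spider $S^\Delta_t$ consists of $\Delta$ paths with $t$ edges each that have one common end and are otherwise disjoint. For every spider forest $H$ we have $H\ssi sS^\Delta_t$ for some $s,t\geq1$ and $\Delta\geq3$. If $H\in{\cal S}$, we can take $\Delta=3$.

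\begin{theorem}[\cite{CCLMS25}]\label{t-sep}
For every $t\geq1$ there is an integer $q$ such that every $S^3_t$-free graph with no induced line graph of a subdivision of the $t\times t$ wall is $q$-separable.
\end{theorem}

Fix $r$ and $\psi$. Call a graph {\it good} if it has treewidth at most $r$ and satisfies~$\psi$. Graphs of treewidth at most $r$ have finitely many forbidden minors, so being good is expressible in \cmso. Two graphs $J$ and $J'$ that both contain a vertex set $X$ are {\it $X$-equivalent} if, for every graph $K$ with $V(K)\cap V(J)=V(K)\cap V(J')=X$, the union $J\cup K$ is good if and only if $J'\cup K$ is good. We need the following standard form of Courcelle's theorem.

\begin{theorem}[\cite{Co90}; see~\cite{BFLPST16}]\label{t-courcelle}
For every $b$ there are a constant $c$ and a polynomial-time algorithm that, given a graph $J$ of treewidth at most $r$ and a set $X\subseteq V(J)$ with $|X|\leq b$, returns an $X$-equivalent graph on at most $c$ vertices.
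\end{theorem}

We need a version for sets $X$ of unbounded size. Its proof is the protrusion replacement argument of~\cite{BFLPST16}; see also~\cite{LPR26}.

\begin{lemma}\label{l-small}
Given a graph $J$ of treewidth at most $r$ and a set $X\subseteq V(J)$, we can compute in polynomial time an $X$-equivalent graph with $O(|X|+1)$ vertices and edges.
\end{lemma}

\begin{proof}
Compute a tree decomposition of $J$ of width at most $r$ over a rooted tree in which each node has at most two children. Mark the root and, for each $x\in X$, one node whose bag contains $x$. Close the set of marked nodes under lowest common ancestors. At most $2|X|+2$ nodes are now marked. Deleting them leaves $O(|X|+1)$ subtrees, each adjacent to at most two marked nodes.

Let $Y\supseteq X$ be the union of the marked bags. For the $i$th subtree, let $U_i$ be the set of vertices outside $Y$ that occur in its bags. The sets $U_i$ are pairwise anticomplete and cover $V(J)\setminus Y$. The set $B_i$ of neighbours of $U_i$ in $Y$ has size at most $2r+2$. So $J$ is the union of $J[Y]$ and the graphs $J_i=J[U_i\cup B_i]$. Using Theorem~\ref{t-courcelle}, replace the graphs $J_i$ one at a time by $B_i$-equivalent graphs of constant size, whose vertices outside $B_i$ are new. Each replacement preserves $X$-equivalence. As $J[Y]$ has at most $r|Y|$ edges, the result has the required size. \qed
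\end{proof}

The remaining results are used only for Theorem~\ref{t-idcs}.

\begin{theorem}[\cite{CS16}]\label{t-cs}
For $p\geq4$, every minimum connected dominating set of a connected $P_p$-free graph induces a $P_{p-2}$-free graph or a copy of $P_{p-2}$.
\end{theorem}

The {\it blob graph} of $G$ has the connected sets of $G$ as its vertices. Two of them are adjacent unless they are anticomplete.

\begin{lemma}[\cite{PPR22}]\label{l-blob}
Let $H$ be a linear forest. The blob graph of an $H$-free graph is $H$-free.
\end{lemma}

\begin{theorem}[\cite{GKPP22}]\label{t-p6}
A maximum independent set of a $P_6$-free graph can be found in polynomial time.
\end{theorem}

\noindent
Theorem~\ref{t-p6} extends to $(sP_1+P_6)$-free graphs: guess $s$ vertices of the independent set and delete their closed neighbourhood. Independent sets with fewer than $s$ vertices are found by enumeration.

\section{Algorithms}\label{s-alg}

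In Sections~\ref{s-tree}--\ref{s-app} we prove Theorem~\ref{t-general}. We fix $s$, $t$ and $\Delta$ with $H\ssi sS^\Delta_t$, and we let $G\in{\cal G}$ have $n\geq2$ vertices. Hidden constants may depend on $H$ and on the problem, but not on $q$.

\subsection{Branching with Few Acceptances}\label{s-tree}

Fix an integer $d\geq0$. We will look for a set $S$ such that $G[S]$ has an orientation with all out-degrees at most $d$. We use the degeneracy branching of Gartland et al.~\cite{GLPPR21}, in the following form.

A {\it position} is a triple $(W,X,A)$ of vertex sets such that $W\cap X=\emptyset$, $A\subseteq X$, and each vertex of $W$ has at most $d$ neighbours in $A$. Informally, $W$ is undecided, $X$ is known to lie in $S$, and the out-neighbours of the vertices in $A$ have already been guessed. There are two ways to create children of a position.
\begin{itemize}
\item {\it Branching} on $v\in W$ creates the {\it rejecting} child $(W\setminus\{v\},X,A)$. For each $D\subseteq N(v)\cap W$ with $|D|\leq d$, it also creates an {\it accepting} child
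\[(W',\;X\cup\{v\}\cup D,\;A\cup\{v\}),\]
where $W'$ consists of the vertices of $W\setminus(\{v\}\cup D)$ that have at most $d$ neighbours in $A\cup\{v\}$.
\item {\it Splitting} creates a child $(K,X,A)$ for the vertex set $K$ of each component of~$G[W]$.
\end{itemize}
A {\it search tree} is a tree of positions obtained by these operations from the root $(V(G),\emptyset,\emptyset)$, in which every leaf has $W=\emptyset$. A step to an accepting child is an {\it acceptance}.

We measure progress by buckets, following~\cite{PPR21,GLPPR21}. Let $c$ be a constant. A {\it bucket} is a family of non-empty vertex sets of size at most $c$. A member of a bucket is {\it alive} in $(W,X,A)$ if it is contained in $W$. Given buckets ${\cal B}_1,\ldots,{\cal B}_b$, a {\it trap} is a set $Y\subseteq W$ for which at least $b/8$ indices $j$ have the following property: ${\cal B}_j$ has an alive member, and $N[Y]$ meets every alive member of ${\cal B}_j$.

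\begin{lemma}\label{l-bucket}
Fix buckets ${\cal B}_1,\ldots,{\cal B}_b$. Given a position and a trap of size at most~$p$, we can choose a vertex of the trap in time polynomial in $n$ and $b$, such that every sequence of consecutive branchings on vertices chosen in this way contains $O(p^2\log n)$ acceptances.
\end{lemma}

\begin{proof}
Let $Y$ be the trap. For each of the at least $b/8$ indices $j$ in the definition, there is some $y\in Y$ such that $N[y]$ meets at least a $1/p$ fraction of the alive members of ${\cal B}_j$. Hence one vertex $v\in Y$ does so for at least $b/(8p)$ of these indices. We choose $v$.

The {\it mass} of an alive set $O$ is $\sum_{u\in O}(d+1-|N(u)\cap A|)$. It lies between $1$ and $c(d+1)$. Other sets have mass $0$. Branching never increases a mass. Accepting $v$ decreases the mass of each alive set that meets $N[v]$: either the set ceases to be alive, or one of its vertices gains a neighbour in $A$.

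Let $M_j$ be the total mass of ${\cal B}_j$, and let $\Phi=\sum_j\ln(1+M_j)$. Then $\Phi$ never increases, and $0\leq\Phi=O(b\log n)$. Suppose that we accept $v$. For each of the at least $b/(8p)$ indices above, we have $M_j\geq1$, and $M_j$ drops by at least $M_j/(pc(d+1))$. So $\ln(1+M_j)$ drops by at least $1/(2pc(d+1))$. Thus $\Phi$ drops by at least $b/(16p^2c(d+1))$, and the bound follows. \qed
\end{proof}

The next lemma is the core of the algorithm. Its Stage~0 is the argument used in~\cite{GL20} to handle disconnected forbidden graphs.

\begin{lemma}\label{l-tree}
In $n^{O(q^2\log^2n)}$ time we can construct a search tree of $G$ in which every position satisfies $|X|=O(q^2\log^2n)$.
\end{lemma}

\begin{proof}
We describe what happens along a path from the root to a leaf. We stop as soon as $W=\emptyset$. Each stage has its own fixed buckets, and in each stage we branch on the vertex that Lemma~\ref{l-bucket} chooses from a trap. As $W$ shrinks at every branching, each stage ends.

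\medskip
\noindent
{\bf Stage 0.} {\it Removing the spiders.}\\
We use one bucket, which consists of the vertex sets that induce $S^\Delta_t$. While it has an alive member, take a maximal family of pairwise anticomplete alive members. As $G$ is $H$-free, this family has fewer than $s$ members. By maximality, its union is a trap. So the stage has $O(\log n)$ acceptances. From now on, $G[W]$ is $S^\Delta_t$-free.

\medskip
\noindent
We then proceed in {\it rounds}. A round consists of Stage~1, Stage~2 and one splitting. Let $W_0$ be the undecided set at the start of the round, and let $m=|W_0|$.

\medskip
\noindent
{\bf Stage 1.} {\it Making the balls small.}\\
We use $m^2$ buckets, one for each ordered pair $(u,v)\in W_0\times W_0$. It consists of the vertex sets of the $u$-$v$ paths in $G[W_0]$ with at most $2t$ edges. We continue as long as $G[W]$ has a ball $B$ of radius $t$ with $|B|>m/2$.

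We find a trap as follows. Apply $q$-separability to $G[W]$. At most three of the resulting components have more than $m/4$ vertices, and we apply $q$-separability to each of these too. This gives a set $Y\subseteq W$ with $|Y|\leq4q$, such that all components of $G[W\setminus N[Y]]$ have at most $m/4$ vertices. We find $Y$ by exhaustive search.

For each $u\in B$, more than $m/4$ vertices $v\in B$ are such that no component of $G[W\setminus N[Y]]$ contains both $u$ and $v$. This gives more than $m^2/8$ pairs. The bucket of each such pair has an alive member, because $u,v\in B$, and all its alive members meet $N[Y]$. So $Y$ is a trap, and the stage has $O(q^2\log n)$ acceptances.

Let $W_1$ be the undecided set at the end of the stage. Then
\begin{equation}\label{e-ball}
\text{every ball of radius $t$ in $G[W_1]$ has at most $m/2$ vertices.}
\end{equation}

\noindent
{\bf Stage 2.} {\it Cutting the legs.}\\
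By exhaustive search, find $Q\subseteq W_1$ with $|Q|\leq q$ such that all components of $G[W_1\setminus N[Q]]$ have at most $m/2$ vertices. The set $Q$ stays fixed during the stage, even if some of its vertices leave $W$. For $z\in Q$, a {\it $z$-leg} is a set $\{u_1,\ldots,u_t\}$ such that $zu_1\cdots u_t$ is an induced path of $G[W_1]$. We use one bucket, which consists of the $z$-legs for all $z\in Q$. We continue as long as it has an alive member.

For each $z\in Q$, take a maximal family of pairwise anticomplete alive $z$-legs. It has fewer than $\Delta$ members, since $\Delta$ of them would form an induced $S^\Delta_t$ with $z$ in $G[W_1]$. The union of all the chosen legs is a trap of size at most $q\Delta t$. So this stage also has $O(q^2\log n)$ acceptances.

\medskip
\noindent
Let $K$ be a component of $G[W]$ at the end of Stage~2. We claim that $K$ has at most $m/2$ vertices. If $K$ avoids $N[Q]$, this holds by the choice of $Q$. So suppose that $K$ meets $N[z]$ for some $z\in Q$, and let $u$ be a vertex of $K$ outside $N[z]$. Take a shortest path $u_1\cdots u_a$ in $K$ from a vertex of $N[z]$ to $u$. Only $u_1$ lies in $N[z]$, and therefore $u_1\neq z$. Hence $zu_1\cdots u_a$ is an induced path of $G[W_1]$. No $z$-leg is alive, so $a<t$. It follows that $K$ is contained in the ball of radius $t$ around $z$ in $G[W_1]$, and the claim follows from~\eqref{e-ball}.

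We now split, and start a new round in each child. By the claim, a path from the root to a leaf has at most $\log_2n+1$ rounds. So it has at most $h=O(q^2\log^2n)$ acceptances, and $|X|\leq(d+1)h$ throughout. It also has at most $n$ branchings in total. A node of the tree is determined by its depth, the steps at which the acceptances occur, the sets $D$ chosen at these steps, and the components chosen at the splittings. Hence the tree has $n^{O(h)}$ nodes. We spend $n^{O(q)}$ time on each of them. \qed
\end{proof}

\subsection{Dynamic Programming over the Search Tree}\label{s-dp}

Consider a problem whose instances consist of a graph $G$, integer vertex weights~$w$ and possibly further data. Each instance defines {\it feasible} vertex sets, which can be recognised in polynomial time. The task is to find a feasible set of maximum weight, if there is one.

We call the problem {\it compressible} if there are a constant $d$ and a polynomial-time computable function $\sigma$ as follows. For disjoint sets $W,X\subseteq V(G)$ and $F\subseteq W$, the {\it signature} $\sigma(W,X,F)$ is either $\bot$ or a string of $O((|X|+1)\log n)$ bits. Moreover, every feasible set $S$ of maximum weight satisfies:
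\begin{enumerate}
\item[(C1)] $G[S]$ has an orientation with all out-degrees at most $d$.
\item[(C2)] If $X\subseteq S$ and $S\setminus(W\cup X)$ is anticomplete to $W$, then $\sigma(W,X,S\cap W)\neq\bot$, and $(S\setminus W)\cup F$ is feasible for every $F\subseteq W$ that has the same signature as $S\cap W$.
\end{enumerate}

\begin{lemma}\label{l-dp}
Every compressible problem is solvable on ${\cal G}$ in $n^{O(q^2\log^2n)}$ time.
\end{lemma}

\begin{proof}
Number the vertices $v_1,\ldots,v_n$ and put $w^*(v_i)=2^nw(v_i)+2^{i-1}$. Distinct sets have distinct $w^*$-weights, and the feasible set of largest $w^*$-weight also has maximum $w$-weight. To {\it prune} a family of subsets of $W$ at $(W,X)$, we discard the sets with signature $\bot$, and for every other signature we keep only the set of largest $w^*$-weight.

Construct the search tree of Lemma~\ref{l-tree}. For each position $(W,X,A)$ we compute, from the leaves upwards, a {\it table} of subsets of $W$.
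\begin{itemize}
\item The table of a leaf is $\{\emptyset\}$.
\item Suppose that we branched on $v$. Take all sets in the table of the rejecting child. For each $D$, add the sets $F\cup\{v\}\cup D$, where $F$ is in the table of the accepting child for $D$. Prune at $(W,X)$.
\item Suppose that we split $W$ into $K_1,\ldots,K_a$. Start with $\{\emptyset\}$. For $j=1,\ldots,a$, form all unions of a current set with a set in the table of the child for $K_j$, and prune at $(K_1\cup\cdots\cup K_j,X)$.
\end{itemize}
We return the best feasible set in the table of the root, if there is one. Every pruned family has $n^{O(|X|+1)}$ members, so the running time is as stated.

Suppose that a feasible set exists, and let $S$ be the one of largest $w^*$-weight. Orient $G[S]$ as in (C1). If $(W,X)$ satisfies the assumption of (C2), then pruning at $(W,X)$ never discards $S\cap W$. Indeed, a set $F$ with the same signature and larger $w^*$-weight would give a better feasible set $(S\setminus W)\cup F$.

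A position $(W,X,A)$ {\it agrees} with $S$ if $(W,X)$ satisfies the assumption of (C2) and no arc goes from $A$ to $S\cap W$. The root agrees with $S$. So it suffices to show, by induction, that the table of a position that agrees with $S$ contains $S\cap W$. This is clear for leaves.

If we split, then every child agrees with $S$, and every pair $(K_1\cup\cdots\cup K_j,X)$ satisfies the assumption of (C2). Hence $S\cap(K_1\cup\cdots\cup K_j)$ is formed and kept for every $j$. If we branched on $v\notin S$, then the rejecting child agrees with $S$, and we are done.

Finally, suppose that we branched on $v\in S$. Let $D$ be the set of out-neighbours of $v$ in $S\cap W$, and consider the accepting child for $D$, with undecided set $W'$. Let $u\in(S\cap W)\setminus(\{v\}\cup D)$. No arc goes from $A\cup\{v\}$ to $u$. So all neighbours of $u$ in $A\cup\{v\}$ are out-neighbours of $u$, and there are at most $d$ of them. Hence $u\in W'$. It follows that $S\cap W=(S\cap W')\cup\{v\}\cup D$ and that the child agrees with $S$. Thus $S\cap W$ is formed and kept. \qed
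\end{proof}

\subsection{Two Compressible Problems}\label{s-app}

\begin{lemma}\label{l-cmso}
For all $r$ and $\psi$, {\sc $(r,\psi)$-Induced Subgraph} is compressible.
\end{lemma}

\begin{proof}
A set is feasible if it induces a good graph. Graphs of treewidth at most $r$ are $r$-degenerate, so (C1) holds with $d=r$. If $G[F\cup X]$ has treewidth larger than~$r$, we put $\sigma(W,X,F)=\bot$. Otherwise, the signature is the list of vertices and edges of the $X$-equivalent graph computed by Lemma~\ref{l-small}.

In the setting of (C2), the graph $G[(S\cap W)\cup X]$ has treewidth at most $r$, so $S\cap W$ does not have signature $\bot$. For every $F\subseteq W$, the graph $G[(S\setminus W)\cup F]$ is the union of $G[F\cup X]$ and $G[S\setminus W]$, and these two graphs share exactly the vertices of $X$. If $F$ has the same signature as $S\cap W$, then $G[F\cup X]$ is $X$-equivalent to $G[(S\cap W)\cup X]$. Hence the union is good. \qed
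\end{proof}

We put {\sc Induced Disjoint Connected $\ell$-Subgraphs} into the same form. Let $Z$ be the set of all terminals. A set $S\supseteq Z$ is feasible if each $Z_i$ lies in one component of $G[S]$ and different sets $Z_i$ lie in different components. A solution exists if and only if a feasible set exists. We give every vertex weight~$-1$.

\begin{lemma}\label{l-idp}
For every $\ell$, {\sc Induced Disjoint Connected $\ell$-Subgraphs} is compressible.
\end{lemma}

\begin{proof}
Let $S$ be a feasible set of maximum weight. Then each component of $G[S]$ is a minimal connected set containing some $Z_i$. Take a breadth-first search tree of such a component from any vertex $v$. Every childless vertex of this tree is a terminal, as otherwise we could delete it. Each neighbour of $v$ in $S$ is a child of~$v$, and its subtree contains a childless vertex. So $v$ has at most $\ell$ neighbours in~$S$, and (C1) holds with $d=\ell$.

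We put $\sigma(W,X,F)=\bot$ unless all of the following hold:
\begin{enumerate}
\item[(i)] $Z\cap W\subseteq F$;
\item[(ii)] no component of $G[F\cup X]$ meets two terminal sets;
\item[(iii)] if a component of $G[F\cup X]$ avoids $X$ and meets $Z_i$, then it contains $Z_i$.
\end{enumerate}
If they hold, the signature is the family of sets $K\cap(X\cup Z)$, where $K$ ranges over the components of $G[F\cup X]$ that meet $X$. By (ii), it lists at most $(\ell+1)|X|$ vertices.

Consider the setting of (C2). The components of $G[(S\cap W)\cup X]$ that avoid $X$ are components of $G[S]$. Hence $S\cap W$ satisfies (i)--(iii). Let $F$ have the same signature, let $L$ be the set of listed vertices, and let $S'=(S\setminus W)\cup F$. By (i), we have $Z\subseteq S'$.

The terminals in $W\setminus L$ lie in components of $G[F\cup X]$ that avoid $X$. These are components of $G[S']$. By (ii) and (iii), each of them that contains a terminal contains exactly one terminal set, and contains it entirely.

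All other terminals lie in $L\cup(S\setminus W)$. A path in $G[S']$ between two vertices of this set consists of subpaths in $G[S\setminus W]$ and subpaths in $G[F\cup X]$ with both ends in $L$. The signature records which vertices of $L$ are connected in $G[F\cup X]$. The same description applies to $S$, with $S\cap W$ in place of $F$. So two of these terminals are connected in $G[S']$ if and only if they are connected in $G[S]$. Hence $S'$ is feasible. \qed
\end{proof}

\subsection{Large Terminal Sets}\label{s-p6}

We now drop the bound on the size of the terminal sets. As in~\cite{MPSV}, we reduce to {\sc Independent Set} on a part of the blob graph. The difficulty is that each $D^i$ has exponentially many possible values. Claim~1 below adapts an argument given in~\cite{MPSV} for fixed $k$. Claim~2 is what allows $k$ to be part of the input.

\begin{lemma}\label{l-p6}
For every $s\geq0$, {\sc Induced Disjoint Connected Subgraphs} can be solved in polynomial time on $(sP_1+P_6)$-free graphs.
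\end{lemma}

\begin{proof}
Let $H=sP_1+P_6$ and let $(G,Z_1,\ldots,Z_k)$ be an instance with $G$ being $H$-free. We may assume that $k\geq2$. Contracting an edge inside a terminal set gives an equivalent instance. It also preserves $H$-freeness, as the new graph is an induced subgraph of the blob graph. So we may assume that each $Z_i$ is independent.

A vertex is {\it mixed} on a set $T$ if it lies outside $T$ and has both a neighbour and a non-neighbour in $T$. If $u$ is mixed on a connected set $T$, then $T$ contains an edge $aa'$ such that $u$ is adjacent to $a$ but not to $a'$. For $T,I\subseteq V(G)$, let $M(i,T,I)$ be the set of non-terminals that are mixed on $T$, have a neighbour in~$Z_i$, have no neighbour in any other terminal set, and have no neighbour in $I$.

Put $c=6+s(2s+6)$. A {\it candidate} for $i$ is a connected set of the form
\[Z_i\cup C\cup\bigl(M(i,T,I)\setminus N[C']\bigr),\]
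where $C,T,I,C'$ each have at most $c+2s+2$ vertices. There are polynomially many candidates. We show that if there is a solution, then there is one that consists of candidates.

Let $(D^1,\ldots,D^k)$ be a solution in which each $D^i$ is a minimal connected set containing $Z_i$. Let $X_i$ be a minimum connected dominating set of $G[D^i]$. By minimality, $D^i=X_i\cup Z_i$.

We first find a connected set $Y_i\subseteq X_i$ of size at most $c$ that dominates $X_i$. Suppose that $G[D^i]$ is $P_6$-free. By Theorem~\ref{t-cs}, either $|X_i|=4$, and we take $Y_i=X_i$, or $G[X_i]$ is $P_4$-free. In the second case, applying the theorem to $G[X_i]$ gives such a set with $|Y_i|\leq2$. Now suppose that $G[D^i]$ contains an induced path $P$ on six vertices. A maximal independent set of $G[D^i\setminus N[V(P)]]$ has fewer than $s$ vertices. As $G$ is $P_{2s+6}$-free, we can join each of them to $P$ inside $D^i$ by a path with at most $2s+6$ vertices. This gives a connected dominating set of size at most $c$. So $|X_i|\leq c$, and we take $Y_i=X_i$.

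For each $x\in X_i\setminus Y_i$, the set $X_i\setminus\{x\}$ is connected and dominates $X_i$, but it does not dominate $D^i$. So $x$ has a {\it private neighbour}: a terminal in $Z_i\setminus X_i$ whose only neighbour in $X_i$ is $x$. We now define sets $C_i,T_i,I_i\subseteq D^i$.
\begin{itemize}
\item If $|X_i\setminus Y_i|\leq s$, let $C_i$ be the union of $X_i$ and one terminal of $Z_i$, and let $T_i=I_i=\emptyset$.
\item Otherwise, choose distinct $x_0,\ldots,x_s\in X_i\setminus Y_i$ with private neighbours $z_0,\ldots,z_s$. Let
\[T_i=Y_i\cup\{x_0,z_0\},\qquad I_i=\{z_1,\ldots,z_s\},\qquad C_i=T_i\cup I_i\cup\{x_1,\ldots,x_s\}.\]
\end{itemize}
Write $M_i=M(i,T_i,I_i)$. In both cases, $C_i$ is connected and contains a terminal of~$Z_i$. If $M_i\neq\emptyset$, then we are in the second case. Then $T_i$ is connected, and $I_i$ is an independent set of size $s$ that is anticomplete to $T_i\cup M_i$.

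Any vertex of $D^i\setminus(Z_i\cup C_i)$ lies in $X_i\setminus Y_i$. It has a neighbour in $Y_i$ and a private neighbour in $Z_i$, and it is adjacent to none of $z_0,\ldots,z_s$. So it belongs to~$M_i$. Therefore $D^i$ is contained in
\[E^i=Z_i\cup C_i\cup\Bigl(M_i\setminus\bigcup_{j\neq i}N[C_j]\Bigr).\]
The set $E^i$ is connected, since every vertex of $M_i$ has a neighbour in $T_i$.

\medskip
\noindent
{\bf Claim 1.} {\it The sets $E^1,\ldots,E^k$ are pairwise anticomplete.}

\smallskip
\noindent
Let $i\neq j$. By construction, $E^i$ is anticomplete to $Z_j\cup C_j$, and $E^j$ is anticomplete to $Z_i\cup C_i$. It remains to consider $u\in E^i\cap M_i$ and $v\in E^j\cap M_j$. They are distinct, as only $u$ has a neighbour in $Z_i$. Suppose that they are adjacent. As $u$ is mixed on $T_i$ and $v$ is mixed on $T_j$, there are edges $aa'$ in $T_i$ and $bb'$ in $T_j$ such that $a'auvbb'$ is an induced path. This path is anticomplete to $I_i$. So $H\ssi G$, a contradiction.

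\medskip
\noindent
{\bf Claim 2.} {\it For each $i$, the sets $M_i\cap N[C_j]$ with $j\neq i$ form a chain under inclusion.}

\smallskip
\noindent
Suppose not. Then there are indices $j,h\neq i$ and vertices $u,v\in M_i$ such that $u\in N[C_j]\setminus N[C_h]$ and $v\in N[C_h]\setminus N[C_j]$. As $u$ has a neighbour in $Z_i$, it is not in $C_j$. It is also not adjacent to the terminals in $C_j$. So $u$ is mixed on $C_j$, and likewise $v$ is mixed on $C_h$. Let $R$ be a shortest $u$-$v$ path in $G[T_i\cup\{u,v\}]$. There are edges $aa'$ in $C_j$ and $bb'$ in $C_h$ such that $a'aRbb'$ is an induced path. It has at least six vertices and is anticomplete to $I_i$. Again $H\ssi G$, a contradiction.

\medskip
\noindent
By Claim~1, $(E^1,\ldots,E^k)$ is a solution. By Claim~2, the union in the definition of $E^i$ can be replaced by a single set $N[C_j]$. So $E^i$ is a candidate for $i$.

The algorithm lists, for each $i$, the candidates for $i$ that contain no terminal outside $Z_i$. It then builds the subgraph of the blob graph that these sets induce. Any two candidates for the same index intersect. So this subgraph has an independent set of size $k$ if and only if the instance has a solution. The subgraph has polynomial size and is $H$-free by Lemma~\ref{l-blob}. We finish by applying the extension of Theorem~\ref{t-p6}. \qed
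\end{proof}

\section{NP-Completeness Results}\label{s-np}

We use the usual subdivision and line graph constructions, as in~\cite{MPSV}. By starting from subcubic graphs, we can avoid several forbidden graphs at the same time.

\begin{lemma}\label{l-hard}
Let $p\geq3$ and ${\cal C}\in\{{\cal S},{\cal T}\}$. {\sc Induced Disjoint Paths} and {\sc Longest Induced Cycle} are \NP-complete on the graphs in which every induced subgraph with at most $p$ vertices belongs to ${\cal C}$.
\end{lemma}

\begin{proof}
Both problems are in \NP. Let $G_0$ have maximum degree at most~$3$, and obtain $G_1$ by subdividing each edge $p$ times. Every subgraph of $G_1$ whose components have at most $p$ edges belongs to ${\cal S}$. Hence all induced subgraphs of $G_1$ on at most $p$ vertices belong to ${\cal S}$. All induced subgraphs of the line graph $L(G_1)$ on at most $p$ vertices belong to ${\cal T}$.

Middendorf and Pfeiffer~\cite{MP93} proved that {\sc Disjoint Paths} is \NP-complete even if the input graph has maximum degree at most~$3$ after adding an edge between the two terminals of each pair. We may assume that the pairs are disjoint. Attach a pendant vertex to each terminal, and make it the terminal instead. This gives an equivalent instance on a graph $G_0$ of maximum degree at most~$3$, in which all terminals have degree~$1$.

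Every edge of $G_1$ has an end that is a subdivision vertex. So disjoint paths between terminals in $G_1$ are automatically anticomplete. This proves the first result for ${\cal S}$. In $L(G_1)$, we replace each terminal by the edge incident with it. Connected sets in $L(G_1)$ are anticomplete exactly when the corresponding connected subgraphs of $G_1$ are vertex-disjoint. This proves the first result for~${\cal T}$.

{\sc Hamiltonian Cycle} is \NP-complete on cubic graphs~\cite{GJT76}, so let $G_0$ be cubic. Every cycle of $G_1$ is induced. The induced cycles of length at least~$4$ in $L(G_1)$ are exactly the edge sets of the cycles of $G_1$. So each of $G_1$ and $L(G_1)$ has an induced cycle of length at least $(p+1)|V(G_0)|$ if and only if $G_0$ is Hamiltonian. \qed
\end{proof}

\section{The Proofs of Theorems~\ref{t-paths}--\ref{t-idcs}}\label{s-proofs}

We begin with the general algorithm, since the first two theorems depend on it.

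\medskip
\noindent
{\bf Theorem~\ref{t-general} (restated).}
{\it Let $H$ be a spider forest and let ${\cal G}$ be a hereditary class of $H$-free, $q$-separable graphs, where $q\geq1$. For all fixed $\ell$, $r$ and $\psi$, {\sc Induced Disjoint Connected $\ell$-Subgraphs} and {\sc $(r,\psi)$-Induced Subgraph} are solvable on ${\cal G}$ in $n^{O(q^2\log^2 n)}$ time.}

\begin{proof}
Both problems are compressible by Lemmas~\ref{l-cmso} and~\ref{l-idp}, so Lemma~\ref{l-dp} applies. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{c-claws}]
Increasing $t$ only enlarges the class, so we may assume that $H\ssi sS^3_t$ for some $s$. Let $G$ be in the class. Let $Y$ be the union of a maximal family of pairwise anticomplete induced copies of $S^3_t$ in $G$. Then $|Y|\leq s(3t+1)$, and $G-N[Y]$ is $S^3_t$-free. By Theorem~\ref{t-sep}, $G-N[Y]$ is $q$-separable for a constant~$q$. Hence $G$ is $(q+s(3t+1))$-separable. The class is hereditary, so Theorem~\ref{t-general} applies. \qed
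\end{proof}

\noindent
{\bf Theorem~\ref{t-paths} (restated).}
{\it Let $\ell\geq 2$ and let ${\cal H}$ be a finite set of graphs. On ${\cal H}$-free graphs, {\sc Induced Disjoint Paths} and {\sc Induced Disjoint Connected $\ell$-Subgraphs} are solvable in $n^{O(\log^2 n)}$ time if ${\cal H}\cap{\cal S}\neq\emptyset$ and ${\cal H}\cap{\cal T}\neq\emptyset$, and \NP-complete otherwise.}

\begin{proof}
Suppose that ${\cal H}$ contains $H$ and $L(H')$, where $H,H'\in{\cal S}$. For large $t$, the $t\times t$ wall contains $H'$ as a subgraph. Every subdivision of $H'$ contains $H'$ as a subgraph, so every subdivision of this wall does too. The line graph of each such subdivision therefore contains $L(H')$ as an induced subgraph. Hence all ${\cal H}$-free graphs belong to the class of Corollary~\ref{c-claws}.

Otherwise, ${\cal H}\cap{\cal C}=\emptyset$ for some ${\cal C}\in\{{\cal S},{\cal T}\}$. Let $p\geq3$ be at least the number of vertices of every graph in ${\cal H}$. Then the graphs in Lemma~\ref{l-hard} are ${\cal H}$-free. \qed
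\end{proof}

\noindent
{\bf Theorem~\ref{t-meta} (restated).}
{\it Let ${\cal H}$ be a finite set of graphs. If ${\cal H}\cap{\cal S}\neq\emptyset$ and ${\cal H}\cap{\cal T}\neq\emptyset$, then for all $r$ and $\psi$, {\sc $(r,\psi)$-Induced Subgraph} is solvable in $n^{O(\log^2 n)}$ time on ${\cal H}$-free graphs. Otherwise, its special case {\sc Longest Induced Cycle} is \NP-complete on ${\cal H}$-free graphs.}

\begin{proof}
The previous proof applies unchanged, because Corollary~\ref{c-claws} and Lemma~\ref{l-hard} also cover these problems. \qed
\end{proof}

\noindent
{\bf Theorem~\ref{t-idcs} (restated).}
{\it Let $H$ be a graph. If $H\ssi sP_1+P_6$ or $H\ssi sP_1+P_3+P_4$ for some $s\geq0$, then {\sc Induced Disjoint Connected Subgraphs} has a polynomial-time algorithm on $H$-free graphs. For every other $H$ it is \NP-complete on $H$-free graphs.}

\begin{proof}
If $H\ssi sP_1+P_6$ for some $s$, we apply Lemma~\ref{l-p6}. For every other graph $H$, it is proved in~\cite[Theorem~2]{MPSV} that the problem is polynomial-time solvable if $H\ssi sP_1+P_3+P_4$ for some $s$, and \NP-complete if not. \qed
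\end{proof}

\section{Future Work}\label{s-con}

The algorithms in Theorems~\ref{t-paths}--\ref{t-general} are quasipolynomial, and we do not obtain the polynomial bound asked for in~\cite{MPSV}. Can all tractable cases of Theorems~\ref{t-paths} and~\ref{t-meta} be solved in polynomial time? For Theorem~\ref{t-meta}, this includes {\sc Independent Set} on $P_t$-free graphs.

Theorem~\ref{t-meta} describes when \emph{all} problems in its family are tractable. An individual problem may be tractable on more classes, as {\sc Independent Set} is on claw-free graphs. It would be interesting to classify {\sc Feedback Vertex Set} on all finitely defined classes.

Our proofs use the boundedness of $\ell$ both for the orientation and for the signatures. By Theorem~\ref{t-idcs}, the boundary is different for unbounded $\ell$, and we do not know it for $|{\cal H}|\geq2$. We also leave open the flexible variant from~\cite{MPSV}, in which terminals of different pairs may be adjacent.

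Finally, the excluded spider forest is used only to obtain small traps in Stages~0 and~2. Which weaker assumptions make $q$-separability algorithmically useful?

\end{document}
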